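\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{bm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{q}{Question}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\ba}{{\bm a}}
\newcommand{\bp}{{\bm p}}
\newcommand{\bs}{{\bm s}}
\newcommand{\bt}{{\bm t}}
\newcommand{\by}{{\bm y}}
\newcommand{\bgamma}{{\bm\gamma}}
\newcommand{\blambda}{{\bm\lambda}}
\newcommand{\hatt}{\hat{\bm t}}

\title[Flexibility of the Pressure Function: a Short Proof]{A Short Proof of the Flexibility of the Pressure Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kucherenko and Quas showed that, for $\alpha>0$, every convex Lipschitz function on $(\alpha,\infty)^m$ whose supporting hyperplanes have bounded nonnegative intercepts is the pressure function of $m$ continuous potentials on a full shift. We give a short elementary proof of this theorem. Each potential is a function of one symbol minus an explicit penalty common to all of them, and the pressure is computed by counting finite words. The argument needs no $\beta$-shifts, invariant measures or selection theorems.
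\end{abstract}

\maketitle

\section{Overview}

Katok's flexibility program \cite{BKRH,EK} asks whether the evident constraints on a dynamical invariant are the only ones. For the topological pressure of symbolic systems, Kucherenko, Quas and Wolf \cite{KQW} showed that a continuous potential can have a prescribed increasing sequence of phase transitions. Kucherenko and Quas \cite{KQ} then prescribed the pressure function itself, away from the origin. H\"older potentials are more rigid, as was shown by Ma and Pollicott \cite{MP}. The purpose of this note is to give a short proof of the main theorem of \cite{KQ}.

Let $\sigma$ be the shift on $A^\Z$, where $A$ is a finite alphabet. For $w\in A^n$ let $[w]=\{x\in A^\Z\colon x_0\ldots x_{n-1}=w\}$. The \emph{topological pressure} of a continuous potential $\phi\colon A^\Z\to\R$ is
\begin{equation}\label{eq:pressure}
P_{\rm top}(\phi)=\lim_{n\to\infty}\frac1n\log Z_n,\qquad
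Z_n=\sum_{w\in A^n}\sup_{x\in[w]}\exp\sum_{i=0}^{n-1}\phi(\sigma^ix).
\end{equation}
This agrees with the definition used in \cite{KQ}, namely the supremum of $h(\mu)+\int\phi\,d\mu$ over invariant probability measures; see \cite[Theorems 9.6 and 9.10]{Walters}.

\begin{thm}[Kucherenko and Quas {\cite[Theorem 1]{KQ}}]\label{thm:main}
Suppose that $\alpha>0$, that $F\colon(\alpha,\infty)^m\to\R$ is convex and Lipschitz, and that the vertical intercepts of the supporting hyperplanes of $F$ all belong to an interval $[b,c]\subset[0,\infty)$. Then there are a finite alphabet $A$ and continuous potentials $\phi_1,\ldots,\phi_m$ on $A^\Z$ with
$$
P_{\rm top}(t_1\phi_1+\ldots+t_m\phi_m)=F(t_1,\ldots,t_m)
$$
at every point of $(\alpha,\infty)^m$.
\end{thm}

We know of two earlier proofs. The one in \cite{KQ} attaches to each supporting hyperplane a product of a $\beta$-shift and $m+1$ Sturmian shifts, and defines each $\phi_k$ as a supremum over the hyperplanes. It classifies the ergodic measures on the closure of the union of these products. All other measures are ruled out by lifting them to a space of pinning sequences \cite{Antonioli} and estimating the entropy of an induced map. More recently, Hou, Lin and Tian \cite[Theorem B]{HLT} characterized the pressure functions on all of $\R^m$ for every nontrivial transitive two-sided shift of finite type. This stronger result yields Theorem \ref{thm:main} after a suitable extension of $F$. Its proof builds a compact family of ergodic measures with prescribed entropies, applies Lazar's selection theorem on the simplex of invariant measures, and represents the resulting affine map by a potential.

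Our proof keeps several ideas of \cite{KQ}: hyperplanes are coded by Sturmian sequences, there are only polynomially many such sequences of each length, departures from them are penalized, and an arbitrary sequence is cut greedily into admissible pieces. Three changes remove most of the work.
\begin{enumerate}
\item The potential reads the current Sturmian \emph{symbol} instead of the slope of the sequence. Its Birkhoff sums then telescope to the required value, up to a bounded error. We never have to compare two slopes or to study limits of Sturmian shifts.
\item The intercept is treated as one more slope. A symbol $s$ in the coordinate that codes the intercept comes in $2^s$ copies, and these copies supply the entropy in place of the $\beta$-shifts.
\item The greedy cutting is applied to the finite words in \eqref{eq:pressure}. The upper bound for the pressure then reduces to $\sum 1/(2n^2)<1$.
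\end{enumerate}

The individual tools have precedents. Turning frequency into entropy by duplicating symbols is a standard device, used for instance by Hochman and Meyerovitch \cite{HM}. Penalties depending on the distance to a subshift go back to Hofbauer \cite{Hofbauer}. Kucherenko and Thompson \cite{KT} used a penalty with a $1/\sqrt n$ term and a direct estimate of $Z_n$ for subshifts of finite type, and Chazottes, Kucherenko and Quas \cite{CKQ} constructed penalties for arbitrary subshifts. We do not rely on any of these results.

Sections \ref{sec:convex} and \ref{sec:sturm} each contain one preliminary lemma, on supporting hyperplanes and on Sturmian sequences respectively. Theorem \ref{thm:main} is proved in Section \ref{sec:main}, and Section \ref{sec:future} records two questions.

\section{Convex analysis}\label{sec:convex}

Let $F$ be as in Theorem \ref{thm:main}. For $\bt=(t_1,\ldots,t_m)$ write
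$$
\hatt=(\log2,t_1,\ldots,t_m).
$$
Every affine function of $\bt$ has the form $\hatt\cdot\bgamma$ with $\bgamma=(\gamma_0,\ldots,\gamma_m)\in\R^{m+1}$, and its vertical intercept is $\gamma_0\log2$. Let $S$ be the set of $\bgamma$ for which this function \emph{supports} $F$, that is, it is at most $F$ on $(\alpha,\infty)^m$ with equality at some point.

\begin{lem}\label{lem:convex}
There is an integer $M\ge1$ with $S\subset[0,M]\times[-M,M]^m$. Moreover, $F(\bt)=\max_{\bgamma\in S}\hatt\cdot\bgamma$ for all $\bt\in(\alpha,\infty)^m$.
\end{lem}

\begin{proof}
If $\bgamma\in S$, then $\gamma_0\log2\in[b,c]$, and $|\gamma_1|,\ldots,|\gamma_m|$ are at most the Lipschitz constant of $F$ because the domain is open. The formula holds because a convex function on an open convex set has a supporting hyperplane at every point.
\end{proof}

\section{Sturmian sequences}\label{sec:sturm}

We apply the floor function to vectors coordinatewise. Call a sequence $\bs_1,\ldots,\bs_n$ in $\Z^{m+1}$ \emph{Sturmian} if there are $\ba\in\R^{m+1}$ and a \emph{slope} $\bgamma\in S$ such that
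\begin{equation}\label{eq:sturm}
\bs_i=\lfloor\ba+i\bgamma\rfloor-\lfloor\ba+(i-1)\bgamma\rfloor\qquad(1\le i\le n).
\end{equation}
Note that the slope must lie in $S$ and need not be irrational. Any block of consecutive terms of a Sturmian sequence is Sturmian, as we see by adding a multiple of $\bgamma$ to $\ba$. The \emph{weight} $\bp=\bs_1+\ldots+\bs_n$ of the sequence telescopes to $\lfloor\ba+n\bgamma\rfloor-\lfloor\ba\rfloor$, so
\begin{equation}\label{eq:weight}
|p_k-n\gamma_k|<1\qquad(0\le k\le m).
\end{equation}

Let $N_n$ be the number of Sturmian sequences of length $n$. Its polynomial growth is well known \cite{Mignosi}. We deduce it from the fact that a digital line segment is determined by its least squares fit \cite{MSZ}, which we prove by the sign argument familiar from Chow's theorem on threshold functions \cite{Chow}.

\begin{lem}\label{lem:count}
For all $n\ge1$ we have $N_n\le(3Mn^3)^{2m+2}$.
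\end{lem}

\begin{proof}
We may take $\ba\in[0,1)^{m+1}$ in \eqref{eq:sturm}. The partial sums of the sequence are then $\by_i=\lfloor\ba+i\bgamma\rfloor$. The two vectors $\sum_{i=1}^n\by_i$ and $\sum_{i=1}^ni\by_i$ have integer entries in $[-Mn^3,Mn^3]$, so it suffices to show that they determine the sequence. If $\by_i'=\lfloor\ba'+i\bgamma'\rfloor$ gives the same two vectors, then
$$
\sum_{i=1}^n(\by_i-\by_i')\cdot\big((\ba+i\bgamma)-(\ba'+i\bgamma')\big)=0.
$$
Written in coordinates, this is a sum of terms $(\lfloor z\rfloor-\lfloor z'\rfloor)(z-z')$. Such a term is zero if $\lfloor z\rfloor=\lfloor z'\rfloor$ and is positive otherwise. Hence $\by_i=\by_i'$ for all $i$.
\end{proof}

\section{Main Theorem}\label{sec:main}

We begin the proof of Theorem \ref{thm:main} with the alphabet. Let $\Lambda$ be the finite set of vectors $\bs=(s_0,\ldots,s_m)$ that occur in Sturmian sequences. Each has $s_0\ge0$, because $\gamma_0\ge0$ on $S$. Take $2^{s_0}$ letters for each $\bs$:
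$$
A=\{(\bs,j)\colon\bs\in\Lambda,\ j=1,\ldots,2^{s_0}\}.
$$
The \emph{label} of a letter is $\blambda(\bs,j)=\bs$, and $\lambda_0,\ldots,\lambda_m$ denote the coordinates of $\blambda$. Let $\cL_n$ be the set of words in $A^n$ whose sequence of labels is Sturmian, and let $\cL=\bigcup_{n\ge1}\cL_n$. Then $\cL$ contains every letter and is closed under taking nonempty subwords.

By Lemma \ref{lem:count} there is a constant $C$ such that
\begin{equation}\label{eq:C}
C\sqrt n\ge1+\alpha^{-1}\log(4n^2N_n)\qquad\text{for all }n\ge1.
\end{equation}
For $x\in A^\Z$ let $r(x)=\inf\{r\ge1\colon x_{-r}\ldots x_r\notin\cL\}$, and define
\begin{equation}\label{eq:phi}
\phi_k(x)=\lambda_k(x_0)-\frac{C}{\sqrt{r(x)}}\qquad(1\le k\le m),
\end{equation}
where the second term is $0$ if $r(x)=\infty$. If $x$ and $x'$ agree on $[-n,n]$, then $r(x)$ and $r(x')$ are either equal or both larger than $n$. Thus $|\phi_k(x)-\phi_k(x')|\le C/\sqrt n$, and $\phi_k$ is continuous.

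Now fix $\bt\in(\alpha,\infty)^m$. Put $\phi=t_1\phi_1+\ldots+t_m\phi_m$ and $T=t_1+\ldots+t_m$. For a word $w$ let $E(w)=\sum_i\sum_{k=1}^mt_k\lambda_k(w_i)$, so that
\begin{equation}\label{eq:birkhoff}
\sum_{i=0}^{n-1}\phi(\sigma^ix)=E(x_0\ldots x_{n-1})-CT\sum_{i=0}^{n-1}\frac1{\sqrt{r(\sigma^ix)}}.
\end{equation}
A Sturmian sequence of weight $\bp$ is the label sequence of exactly $2^{p_0}$ words $w$, each with $E(w)=t_1p_1+\ldots+t_mp_m$. Summing over these words gives
\begin{equation}\label{eq:fiber}
\sum_we^{E(w)}=e^{\hatt\cdot\bp}.
\end{equation}
Both bounds for the pressure come from this identity.

\begin{lem}\label{lem:lower}
$P_{\rm top}(\phi)\ge F(\bt)$.
\end{lem}

\begin{proof}
Choose $\bgamma\in S$ with $\hatt\cdot\bgamma=F(\bt)$, and consider all points $x$ with $\blambda(x_i)=\lfloor(i+1)\bgamma\rfloor-\lfloor i\bgamma\rfloor$ for every $i\in\Z$. All their subwords lie in $\cL$, so the last sum in \eqref{eq:birkhoff} vanishes. The words $x_0\ldots x_{n-1}$ run through all words with one label sequence, whose weight is $\lfloor n\bgamma\rfloor$. Hence \eqref{eq:fiber} gives
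$$
\frac1n\log Z_n\ge\frac1n\,\hatt\cdot\lfloor n\bgamma\rfloor,
$$
and the right side tends to $F(\bt)$.
\end{proof}

\begin{lem}\label{lem:upper}
$P_{\rm top}(\phi)\le F(\bt)$.
\end{lem}

\begin{proof}
For $u\in\cL_\ell$ set $\rho(u)=\exp\big(E(u)-\ell F(\bt)-CT\sqrt\ell\,\big)$. By \eqref{eq:weight} and Lemma \ref{lem:convex}, the weight $\bp$ of a Sturmian sequence of length $\ell$ satisfies $\hatt\cdot\bp\le\ell F(\bt)+\log2+T$. Using \eqref{eq:fiber}, and then \eqref{eq:C} together with $T>\alpha$, we obtain
\begin{equation}\label{eq:sum}
\sum_{u\in\cL}\rho(u)\le\sum_{\ell=1}^\infty2N_\ell\,e^{-T(C\sqrt\ell-1)}\le\sum_{\ell=1}^\infty\frac1{2\ell^2}<1.
\end{equation}

Cut $w\in A^n$ into pieces, $w=u_1\ldots u_q$, by repeatedly removing the longest prefix that lies in $\cL$. Let $\ell_j$ be the length of $u_j$, and let $x\in[w]$. For $j<q$, the word consisting of $u_j$ and the next letter of $w$ is not in $\cL$. If $i$ is one of the $\ell_j$ positions occupied by $u_j$, then $x_{i-\ell_j}\ldots x_{i+\ell_j}$ contains that word, so $r(\sigma^ix)\le\ell_j$. Therefore
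$$
\sum_{i=0}^{n-1}\frac1{\sqrt{r(\sigma^ix)}}\ge\sum_{j=1}^{q-1}\sqrt{\ell_j}\ge\sum_{j=1}^{q}\sqrt{\ell_j}-\sqrt n.
$$
Since $E(w)=\sum_jE(u_j)$ and $n=\sum_j\ell_j$, it follows from \eqref{eq:birkhoff} that
$$
\sup_{x\in[w]}\exp\sum_{i=0}^{n-1}\phi(\sigma^ix)\le e^{nF(\bt)+CT\sqrt n}\,\rho(u_1)\cdots\rho(u_q).
$$
A word is determined by its pieces, so summing over $w$ and applying \eqref{eq:sum} gives
$$
Z_n\le e^{nF(\bt)+CT\sqrt n}\sum_{q=1}^n\Big(\sum_{u\in\cL}\rho(u)\Big)^q\le n\,e^{nF(\bt)+CT\sqrt n}.
$$
The claim now follows from \eqref{eq:pressure}.
\end{proof}

The alphabet and the potentials \eqref{eq:phi} do not depend on $\bt$, so Lemmas \ref{lem:lower} and \ref{lem:upper} prove Theorem \ref{thm:main}.

\begin{rem}
If $F$ is linear with integer coefficients, then $A$ has a single letter. To avoid this, pick $\bgamma\in S$ and add $\bgamma-(0,1,\ldots,1)$ to $S$. Lemma \ref{lem:convex} remains true, and we used nothing else about $S$.
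\end{rem}

\begin{rem}\label{rem:modulus}
The only properties of $g(n)=\sqrt n$ that we used are \eqref{eq:C}, that $g$ increases, and that $g(n)/n$ decreases to $0$. For a suitable $C$ these also hold for $g(n)=1+\log n$. With the penalty $Cg(r(x))/r(x)$ in \eqref{eq:phi}, the same proof gives potentials that vary by $O(\log n/n)$ between points agreeing on $[-n,n]$. This is the regularity obtained in \cite{KQ}.
\end{rem}

\section{Future Directions}\label{sec:future}

Potentials with summable variations cannot have a freezing phase transition \cite[Theorem B]{CKQ}, so they do not suffice for Theorem \ref{thm:main}. This leaves a small gap below the rate in Remark \ref{rem:modulus}.

\begin{q}
Can the potentials in Theorem \ref{thm:main} always be chosen to vary by $O(1/n)$ between points agreeing on $[-n,n]$?
\end{q}

Our argument needs $T$ to be bounded away from $0$ in \eqref{eq:sum}, and its alphabet depends on $F$. It therefore does not recover the whole-space theorem of Hou, Lin and Tian.

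\begin{q}
Can the pressure functions on $\R^m$ characterized in \cite{HLT} be realized by potentials as explicit as \eqref{eq:phi}?
\end{q}

\end{document}
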